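\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\p{\partial}
\newcommand\wh{\widehat}
\newcommand\Mb{\overline{\mathcal M}}
\newcommand\one{{\mathbf 1}}
\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\eps{\varepsilon}
\newcommand\fs{{\mathfrak s}}
\newcommand\fv{{\mathfrak v}}
\newcommand\fm{{\mathfrak m}}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[Cut-and-join operators without semi-simplicity]{Cut-and-join operators and the Givental formula without semi-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

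\begin{document}

\begin{abstract}
Alexandrov showed that the generating functions of the higher Weil--Petersson volumes, and later those of all semi-simple cohomological field theories, have the form $\exp(\hbar\wh W)\cdot 1$ with a cubic operator $\wh W$. In this paper we extend the construction to arbitrary Frobenius algebras and prove a converse. A unital cohomological field theory has a non-resonant cubic cut-and-join operator if and only if its partition function is obtained from that of its topological part by the Givental formula. We show that the non-resonance condition cannot be dropped, and that every non-semi-simple Frobenius algebra underlies a theory with no cubic cut-and-join operator at all.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mb_{g,n}$, $2g-2+n>0$, be the moduli space of stable curves. It carries the cotangent line classes $\psi_i$, the classes $\kappa_j$, and Norbury's class $\Theta_{g,n}$ \cite{Norb}. For $\alpha\in\{0,1\}$ we put
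\be
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g^{(\alpha)}=\int_{\Mb_{g,n}}\Theta_{g,n}^{1-\alpha}\psi_1^{k_1}\cdots\psi_n^{k_n}.
\ee

Let $A$ be a commutative Frobenius algebra over $\CC$ of dimension $N$, with unit $\one$ and non-degenerate pairing $\eps(ab)$. We do not assume that $A$ is semi-simple. Choose dual bases $e_b$, $e^b$ and put $\theta=e_be^b$; a repeated index $b$ is always summed over. The topological field theory of $A$ is $\omega_{g,n}(a_1,\dots,a_n)=\eps(\theta^ga_1\cdots a_n)$. For $A$-valued variables $T_k=T_k^be_b$, $k\geq0$, consider
\be
Z_A^\alpha=\exp\left(\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_1,\dots,k_n\geq 0}\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g^{(\alpha)}\,\eps(\theta^gT_{k_1}\cdots T_{k_n})\right),\qquad Z_A:=Z_A^1 .
\ee
For $A=\CC$, $\eps(1)=1$, these are the Kontsevich--Witten ($\alpha=1$) and Br\'ezin--Gross--Witten ($\alpha=0$) tau-functions \cite{Wit,Kon,CGG}. We write $Z=\sum_p\hbar^pZ^{(p)}$ for the topological expansion of any series $Z$. If $\deg T_k=2k+1$, then the coefficient of $\hbar^p$ in $Z_A^\alpha$ is homogeneous of degree $(2\alpha+1)p$.

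We denote by $\p_k[a]=a^b\,\p/\p T_k^b$ the derivative along $a\in A$; it has degree $-2k-1$. An {\em operator} is a possibly infinite sum of normally ordered monomials in the variables and the derivatives, independent of $\hbar$, in which each product of derivatives has a polynomial coefficient. It is {\em cubic} if its monomials have three factors or one, and {\em quadratic} if they have two factors or none. A quadratic operator is {\em lowering} if all its monomials have negative degree. A {\em cut-and-join operator} for $Z$ is a cubic operator $\wh W$ such that
\be\label{caj}
Z=\exp(\hbar\wh W)\cdot1,\qquad\text{that is,}\qquad Z^{(0)}=1,\quad Z^{(p)}=\frac1p\,\wh W\cdot Z^{(p-1)}.
\ee

The basic examples are built from the operators, defined for $m\geq-1$ and $a\in A$,
\begin{multline}\label{L}
\wh L_m^a=\frac{\delta_{m,-1}}2\eps(aT_0^2)+\frac{\delta_{m,0}}8\eps(a\theta)+\sum_{k\geq\max(0,-m)}\frac{(2k+2m+1)!!}{(2k-1)!!}\p_{k+m}[aT_k]\\
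+\frac12\sum_{i+j=m-1}(2i+1)!!(2j+1)!!\,\p_i[ae_b]\p_j[e^b].
\end{multline}
We write $\wh L_m=\wh L_m^{\one}$ and put
\be\label{WA}
\wh W_A^\alpha=\frac1{2\alpha+1}\sum_{k\geq0}\frac{T_k^b}{(2k-1)!!}\,\wh L^{e_b}_{k-\alpha},\qquad \wh W_A:=\wh W_A^1.
\ee
For $A=\CC$ these are the cut-and-join operators of the two tau-functions \cite{KSS,KS2}. A {\em translation} of $Z_A^\alpha$ is a series
\be\label{tr}
e^{\wh\ell/\hbar}\cdot Z_A^\alpha,\qquad \wh\ell=\sum_{k>\alpha}\p_k[b_k],\quad b_k\in A.
\ee
For $A=\CC$ the translations are the generating functions of the {\em higher Weil--Petersson volumes}, that is, of the intersection numbers of $\psi$, $\kappa$, and $\Theta$ classes \cite{MZ,NorbS}.

More generally, let $\Omega$ be a cohomological field theory (CohFT) \cite{KM} on a purely even state space. Its partition function is
\be
Z_\Omega=\exp\left(\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_1,\dots,k_n\geq 0}\int_{\Mb_{g,n}}\Omega_{g,n}(T_{k_1},\dots,T_{k_n})\,\psi_1^{k_1}\cdots\psi_n^{k_n}\right).
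\ee
The first statement below is the main result of \cite{AWP}, and the second was proved in \cite{ACoh}.

\begin{theorem}[\cite{AWP,ACoh}]\label{known}
For $\alpha\in\{0,1\}$ the generating functions of the higher Weil--Petersson volumes have cut-and-join operators. So do the partition functions of all semi-simple CohFTs.
\end{theorem}

In \cite{AWP} Alexandrov suggested that a large class of CohFTs has this property, and left the class unspecified. The aim of this paper is to describe it without assuming semi-simplicity.

We call $\Omega$ {\em unital} if it is a translation, in the sense of \cite{Tel,PPZ}, of a CohFT $\Omega'$ with flat unit. Then $Z_\Omega=e^{\wh\ell/\hbar}\cdot Z_{\Omega'}$ with $\wh\ell=\sum_{k\geq2}\p_k[b_k]$. This includes all theories with flat unit, the classes $\exp(\sum_{j>0} s_j\kappa_j)$, and all semi-simple theories \cite{Tel}. The degree zero part of a unital CohFT is the topological field theory of a Frobenius algebra $A$. Its {\em dilaton operator} is
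\be
\wh P=\p_1[\one]-\wh\ell .
\ee

A {\em Givental operator} \cite{Giv} is $\wh R=\exp\sum_{m\geq1}\wh r_m$, where
\be\label{giv}
\wh r_m=\sum_{k\geq0}\p_{k+m}[r_mT_k]-\frac12\sum_{i+j=m-1}(-1)^j\p_i[r_me_b]\p_j[e^b]
\ee
and the endomorphisms $r_m$ of the vector space $A$ satisfy $r_m^*=(-1)^{m+1}r_m$. We say that $Z$ satisfies the {\em Givental formula} if
\be\label{GF}
Z=\wh R\,e^{\wh\ell'/\hbar}\cdot Z_A
\ee
for some Givental operator and some translation. Every such series is the partition function of a unital CohFT \cite{Sh,Tel,PPZ}. By Teleman's theorem \cite{Tel}, the formula holds for all semi-simple CohFTs.

Let $\wh W$ be a cut-and-join operator for $Z_\Omega$. Its {\em weight matrix} is the endomorphism $\Lambda$ of $A$ such that $\p_0[\Lambda T_0]$ is the part of $[\wh P,\wh W]$ of type $T_0\,\p/\p T_0$. For a flat unit and $e_1=\one$, its entries are just the coefficients of the monomials $T_1^1T_0^i\,\p/\p T_0^j$ in $\wh W$. We call $\wh W$ {\em non-resonant} if $1$ is not a rational linear combination of differences of eigenvalues of $\Lambda$. For instance, this holds when $\Lambda$ is scalar. Our main result is the following.

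\begin{theorem}\label{MT}
Let $\Omega$ be a unital CohFT with an arbitrary Frobenius algebra $A$. The following are equivalent.
\begin{enumerate}
\item[(i)] $Z_\Omega$ has a non-resonant cut-and-join operator.
\item[(ii)] $Z_\Omega$ has a cut-and-join operator equal to $\wh W_A$ plus terms of lower degree.
\item[(iii)] $Z_\Omega$ satisfies the Givental formula.
\end{enumerate}
If all derivations of $A$ are nilpotent, then every cut-and-join operator for $Z_\Omega$ is non-resonant.
\end{theorem}

The existence part also holds with $\Theta$ classes.

\begin{theorem}\label{ET}
Let $A_0$, $A_1$ be arbitrary commutative Frobenius algebras, possibly zero. Let $Z_\alpha$ be a translation of $Z^\alpha_{A_\alpha}$, and let $\wh Q$ be a lowering operator in the variables of $A_0\oplus A_1$. Then $e^{\wh Q}\cdot(Z_0Z_1)$ has a cut-and-join operator, conjugate to $\wh W^0_{A_0}+\wh W^1_{A_1}$.
\end{theorem}

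The main theorem of \cite{AWP} is the case $\dim(A_0\oplus A_1)=1$, $\wh Q=0$. That of \cite{ACoh}, including its version for irregular spectral curves, corresponds to semi-simple $A_0$ and $A_1$.

It is natural to ask whether every unital CohFT has a cut-and-join operator and, if not, whether the word ``non-resonant'' can be removed from Theorem \ref{MT}. Both answers are negative.

\begin{theorem}\label{ST}\leavevmode
\begin{enumerate}
\item[(a)] For every non-semi-simple $A$ there is a CohFT with flat unit and Frobenius algebra $A$ that has no cut-and-join operator. Hence all unital CohFTs with a given algebra $A$ have cut-and-join operators if and only if $A$ is semi-simple.
\item[(b)] There is a CohFT of rank $8$ with flat unit that has a cut-and-join operator but does not satisfy the Givental formula.
\end{enumerate}
\end{theorem}

We do not classify the theories that, like the one in (b), have only resonant operators, and we prove no converse for $\alpha=0$.

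In \cite{ACoh} it is also asked which cubic operators generate partition functions. For operators with the standard leading term, our proof gives an answer.

\begin{corollary}\label{cor}
Let $\wh W$ be a cubic operator equal to $\wh W_A$ plus terms of lower degree. Then $\exp(\hbar\wh W)\cdot1$ is the partition function of a unital CohFT with algebra $A$ if and only if it satisfies the dilaton and string equations \eqref{dil} and \eqref{str}.
\end{corollary}

Let us compare this with earlier work. Theorem \ref{ET} is proved by the conjugation method of \cite{H3,AWP,ACoh}, carried out over the algebra $A$. Virasoro constraints over a Frobenius algebra are known from the theory of quantum Airy structures \cite{ABCO}. The main new results are the converse (i)$\Rightarrow$(iii) and Theorem \ref{ST}. The converse starts from the observation that $[\wh P,\wh W]$ is always a deformed dimension operator. In \cite{ACoh} such an operator is used in the opposite direction, to derive $\wh W$. Our examples use the method of Pandharipande and Zvonkine \cite{PZ} for adding minimal classes to a topological field theory. For some non-semi-simple models there are descriptions of a different kind, by ordered exponentials of several higher order operators; see \cite{AD,Wang}.

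The paper has three more sections. Section \ref{S1} treats translations and proves Theorem \ref{ET}. Section \ref{S2} contains the proof of Theorem \ref{MT} and Corollary \ref{cor}. The theories of Theorem \ref{ST} are constructed in Section \ref{S3}.

\section{Virasoro group operators over a Frobenius algebra}\label{S1}

\subsection{Proof of Theorem \ref{ET}}
A sum of monomials whose degrees are bounded above is always an operator. Lowering operators form a Lie algebra and act locally nilpotently on polynomials. Their exponentials therefore form a group $\mathcal G$, in which the Baker--Campbell--Hausdorff series converges degree by degree. Elements of $\mathcal G$ fix $1$ and preserve the top degree part of any polynomial. Conjugation by $\mathcal G$ preserves the spaces of linear, quadratic, and cubic operators of degree bounded above, and does not change their top degree parts.

Put $\wh P_\alpha=\p_\alpha[\one]$, and let $\wh E=\sum_k(2k+1)\p_k[T_k]$ be the degree operator. From \eqref{L} we have $\wh L_0=\wh E+N/8$ and
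\be\label{com}
[\wh P_\alpha,\wh L_m^a]=(2m+2\alpha+1)!!\,\p_{m+\alpha}[a]\quad(m\geq-\alpha),\qquad
[\wh L_k^a,\wh L_m^{a'}]=2(k-m)\wh L_{k+m}^{aa'}.
\ee
The second relation is computed as for $A=\CC$: a single contraction multiplies the labels, and a double contraction gives $\eps(aa'\theta)$.

\begin{lemma}\label{vir}
We have $\hbar\wh L_m^a\cdot Z_A^\alpha=[\wh P_\alpha,\wh L_m^a]\cdot Z_A^\alpha$ for $m\geq-\alpha$, and $Z_A^\alpha=\exp(\hbar\wh W_A^\alpha)\cdot1$.
\end{lemma}
\begin{proof}
For $A=\CC$ the first claim is the Virasoro constraints \cite{DVV,Kon,GN,CGG}. For general $A$, divide the equation by $Z_A^\alpha$ and take its genus $g$ part with insertions $a_1,\dots,a_n$. Since $\eps(xe_b)\eps(e^by)=\eps(xy)$ and $e_be^b=\theta$, every term is the corresponding scalar term multiplied by the same factor $\eps(\theta^gaa_1\cdots a_n)$. This proves the first claim. Together with \eqref{WA} and \eqref{com} it gives
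\[
\hbar\wh W_A^\alpha\cdot Z_A^\alpha=\frac{1}{2\alpha+1}\wh E\cdot Z_A^\alpha=\hbar\frac{\p}{\p\hbar}Z_A^\alpha.\qedhere
\]
\end{proof}

A translation operator \eqref{tr} is well defined on the series with $\deg Z^{(p)}\leq(2\alpha+1)p$, and preserves this condition, because $\wh\ell$ lowers the degree by at least $2\alpha+3$. The next lemma extends a lemma of \cite{H3} from Virasoro operators to all lowering symmetries.

\begin{lemma}\label{trans}
Let $\wh Q$ be a lowering operator with $\hbar\wh Q\cdot Z_A^\alpha=[\wh P_\alpha,\wh Q]\cdot Z_A^\alpha$. Then
\[
e^{\wh Q}\cdot Z_A^\alpha=e^{\wh\ell/\hbar}\cdot Z_A^\alpha,\qquad \wh\ell=\wh P_\alpha-e^{\wh Q}\wh P_\alpha e^{-\wh Q}.
\]
Every translation of $Z_A^\alpha$ arises in this way from some $\wh Q=\sum_{m\geq1}\wh L_m^{a_m}$.
\end{lemma}
\begin{proof}
The operators $\wh\ell(s)=\wh P_\alpha-e^{s\wh Q}\wh P_\alpha e^{-s\wh Q}$ are combinations of the $\p_k[a]$ with $k>\alpha$, so they commute with each other. Hence
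\[
\frac{d}{ds}\,e^{-\wh\ell(s)/\hbar}e^{s\wh Q}\cdot Z_A^\alpha=e^{-\wh\ell(s)/\hbar}e^{s\wh Q}\left(\wh Q-\hbar^{-1}[\wh P_\alpha,\wh Q]\right)\cdot Z_A^\alpha=0,
\]
where all coefficients are polynomial in $s$. This proves the formula. For $\wh Q=\sum\wh L_m^{a_m}$, the coefficient $b_{m+\alpha}$ of $\wh\ell$ is $(2m+2\alpha+1)!!\,a_m$ plus a function of $a_1,\dots,a_{m-1}$. So the $a_m$ can be found recursively for any prescribed $\wh\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ET}]
By Lemma \ref{trans}, $e^{\wh Q}\cdot(Z_0Z_1)=\wh U\cdot(Z_{A_0}^0Z_{A_1}^1)$ for some $\wh U\in\mathcal G$. By Lemma \ref{vir} and $\wh U^{-1}\cdot1=1$, this equals $\exp\big(\hbar\,\wh U(\wh W^0_{A_0}+\wh W^1_{A_1})\wh U^{-1}\big)\cdot1$.
\end{proof}

\subsection{Free energies}\label{free}
From now on $\alpha=1$. Write $\log Z_A=\sum\hbar^{2g-2+n}F^A_{g,n}$ and $F_g^A=\sum_nF^A_{g,n}$. Put $T(w)=\sum_kT_kw^k/k!$. For an $A$-valued series $\varphi(w)$, whose coefficients may depend on the variables, let $\p[\varphi]=\sum_k\p_k[\varphi^{(k)}(0)]$. This is the vector field sending $T(w)$ to $\varphi(w)$. In this notation
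\be\label{Lm1}
\wh P_1=\p[w\one],\qquad \wh L_{-1}=\tfrac12\eps(T_0^2)+\p[T'].
\ee
The formula $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_0^{(1)}=(n-3)!/\prod k_i!$, valid for $\sum k_i=n-3$, gives
\be\label{F0}
F^A_{0,n}=\frac{(n-3)!}{n!}[w^{n-3}]\,\eps\big(T(w)^n\big),\qquad
\p_k[a]F^A_{0,k+3}=\frac{\eps(aT_0^{k+2})}{(k+2)!}.
\ee
The last expression vanishes only for $a=0$, as one sees by differentiating it at $T_0=\one$.

The algebra $A$ is an orthogonal direct sum of local algebras, and $Z_A$ is the product of their partition functions. Suppose that $A$ is local, with maximal ideal $\fm$ and residue map $t:A\to\CC$. The annihilator of $\fm$ is the line $\fm^\perp$. Thus $\fm^\perp$ is the last non-zero power of $\fm$, and $\eps$ does not vanish on it. Since $\eps(\theta a)$ is the trace of multiplication by $a$, it equals $Nt(a)$, and so $\theta\in\fm^\perp$. If $N\geq2$, then $t(\theta)=0$, and the genus one formula of \cite{IZ} gives
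\be\label{F1}
F_1^A=-\frac N{24}\log v,\qquad F_g^A=0\quad(g\geq2).
\ee
Here $t(w)=\sum t_kw^k/k!$ with $t_k=t(T_k)$, and the formal series $u=t_0+\dots$ and $v$ are defined by
\be\label{uv}
\rho(w)=w-t(w),\qquad\rho(u)=0,\qquad v=\rho'(u).
\ee

\begin{lemma}\label{rep}
Let $\varphi\in\CC[w]$. A vector field that sends $\rho$ to $\varphi\rho'-\varphi'\rho$ sends $u$ to $-\varphi(u)$ and annihilates $v$.
\end{lemma}
\begin{proof}
The first claim follows by differentiating $\rho(u)=0$. The image of $v$ is then $(\varphi\rho''-\varphi''\rho)(u)-\rho''(u)\varphi(u)=0$.
\end{proof}

\section{From cut-and-join operators to the Givental formula}\label{S2}

We call a series $Z$ {\em admissible} if $Z^{(p)}-Z_A^{(p)}$ is a polynomial of degree less than $3p$ for every $p$, and if $Z$ satisfies the dilaton and string equations
\begin{align}
\wh P\cdot Z^{(p+1)}&=\left(p+\tfrac N{24}\right)Z^{(p)},\qquad p\geq0,\label{dil}\\
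[\wh P,\wh L_{-1}]\cdot Z&=\hbar(\wh L_{-1}+\gamma)\cdot Z\label{str}
\end{align}
for some $\wh P=\wh P_1-\sum_{k\geq2}\p_k[b_k]$ and some $\gamma\in\CC$.

The partition function of a unital CohFT is admissible. Indeed, the degree condition follows from $\dim\Mb_{g,n}=3g-3+n$. For a flat unit, \eqref{dil} and \eqref{str} are the usual equations, with $\wh P=\wh P_1$ and $\gamma=\int_{\Mb_{1,1}}\Omega_{1,1}(\one)$. Conjugation by $e^{\wh\ell/\hbar}$ sends $\hbar^2\p_\hbar$ to $\hbar^2\p_\hbar+\wh\ell$ and $\hbar\wh L_{-1}$ to $\hbar\wh L_{-1}+[\wh\ell,\wh L_{-1}]$, so it replaces $\wh P_1$ with $\wh P_1-\wh\ell$ in both equations. We will prove Theorem \ref{MT} for all admissible series.

\subsection{The dimension constraint}

\begin{lemma}\label{H}
Let $\wh W$ be a cut-and-join operator for an admissible series $Z$. Then the quadratic operator $\wh H=\frac12\big([\wh P,\wh W]-\frac N{24}\big)$ satisfies $\wh H\cdot Z^{(p)}=pZ^{(p)}$.
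\end{lemma}
\begin{proof}
By \eqref{caj} and \eqref{dil}, the commutator acts on $Z^{(p)}$ as multiplication by
\[
(p+1)\left(p+\tfrac N{24}\right)-p\left(p-1+\tfrac N{24}\right)=2p+\tfrac N{24}.\qedhere
\]
\end{proof}

We have not assumed any bound on the degrees of the monomials of $\wh W$. For $\wh H$ such a bound is automatic.

\begin{lemma}\label{shape}
Let $Z$ be admissible, and let $\wh H$ be a quadratic operator with $\wh H\cdot Z^{(p)}=\mu pZ^{(p)}$ for all $p$, where $\mu\in\CC$. Then $\wh H$ is the sum of a lowering operator and
\be\label{H0}
\wh H_0=\frac\mu3\wh E+\sum_{k\geq0}\p_k[D_kT_k],\qquad D_k=D+(1-k)c,
\ee
where $D$ is a derivation of $A$, the element $c\in A$ acts by multiplication, and
\be\label{Dc}
\eps(Da)=-3\eps(ca),\qquad a\in A.
\ee
\end{lemma}
\begin{proof}
Since $\wh H\cdot1=0$, the operator $\wh H$ is the sum of $\sum_{i,j}\p_j[h_{ij}T_i]$ and a combination of second derivatives. We show by induction on $l$ that $h_{kl}=0$ for all $k>l$.

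Write $\log Z=\sum\hbar^pF^{(p)}$. Then $\deg F^{(p)}\leq3p$, and the part of degree $3p$ is the same as for $Z_A$. In the equation $Z^{-1}(\wh H\cdot Z)=\mu\hbar\p_\hbar\log Z$ consider the terms of type $\hbar^{l+1}T_kT_0^{l+2}$. Their degree exceeds $3(l+1)$, so they can only come from $\p_j[h_{ij}T_i]F^{(l+1)}$ with $i>j$. This forces $i=k$. A monomial of type $T_jT_0^{l+2}$ occurs in $F^{(l+1)}$ only if $j\leq l$, so by induction only $j=l$ contributes. For $j=l$ this monomial has top degree, and \eqref{F0} gives $\eps\big((h_{kl}T_k)T_0^{l+2}\big)=0$. Hence $h_{kl}=0$.

Thus $\wh H$ has no part of positive degree. Write its degree zero part as $\frac\mu3\wh E+\sum\p_k[D_kT_k]$. Comparing top degree parts, we see that $\sum\p_k[D_kT_k]$ annihilates $Z_A$, and hence each $F^A_{0,n}$. For $n=3$ this means
\be\label{three}
\eps\big((D_0x)yz+x(D_0y)z+xyD_0z\big)=0.
\ee
Put $c=D_0\one$ and $D=D_0-c$. Taking $z=\one$ we get $D_0^*=-D_0-c$. Substituting this into the last term of \eqref{three} shows that $D$ is a derivation. Taking $y=z=\one$ we get \eqref{Dc}.

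For $k\geq1$, the terms of type $T_kT_0^{k+2}$ give, with $T_k=a$ and $T_0=x$,
\[
0=\eps\big((D_ka)x^{k+2}+(k+2)ax^{k+1}D_0x\big)=\eps\big(x^{k+2}\,(D_k-D-3c+(k+2)c)a\big).
\]
Here the second equality uses $\eps(aDy)=-\eps\big(y(D+3c)a\big)$. By the remark after \eqref{F0}, $D_k=D+(1-k)c$.
\end{proof}

For the operator of Lemma \ref{H}, the weight matrix is $\Lambda=2\left(\frac13+D+c\right)$. Let $\Gamma\subset\CC$ be the $\QQ$-span of the differences of its eigenvalues.

\begin{lemma}\label{eig}
All eigenvalues of all $D_k$ belong to $\Gamma$. If $D$ is nilpotent, then $\Gamma=0$.
\end{lemma}
\begin{proof}
A derivation annihilates idempotents, so it preserves each local summand. It maps this summand into its maximal ideal $\fm$: if $a^n=0\neq a^{n-1}$, then $a^{n-1}Da=0$, so $Da$ is not invertible. Hence $D$ preserves the powers of $\fm$, while $c$ acts on their successive quotients as the scalar $t(c)$. The eigenvalues of $D_k$ on the summand are therefore $\lambda+(1-k)t(c)$, where $\lambda$ runs over the eigenvalues of $D$ on it.

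One of the $\lambda$ is zero, so all of them lie in $\Gamma$. Applying \eqref{Dc} to the $D$-invariant line $\fm^\perp$, we see that $-3t(c)$ is one of the $\lambda$. Both claims follow.
\end{proof}

\begin{proposition}\label{U}
If an admissible series $Z$ has a non-resonant cut-and-join operator, then $Z=\wh U\cdot Z_A$ for some $\wh U\in\mathcal G$.
\end{proposition}
\begin{proof}
We bring $\wh H$ to normal form by the Poincar\'e--Dulac argument. Non-resonance means that $\Gamma\cap\QQ=0$. For $m\geq1$, the space of quadratic operators of degree $-2m$ is the direct product of finite-dimensional blocks of types $T_k\p_{k+m}$ and $\p_i\p_{m-1-i}$. Each block is invariant under $\ad\wh H_0$, whose eigenvalues on it lie in $-2m/3+\Gamma$ by Lemma \ref{eig}. So $\ad\wh H_0$ is invertible on this space.

Suppose that the top part $\wh H_m$ of $\wh H-\wh H_0$ has degree $-2m$. Solve $[\wh H_0,\wh Q_m]=-\wh H_m$. Then $e^{-\wh Q_m}\wh He^{\wh Q_m}-\wh H_0$ has degree less than $-2m$. Repeating this step, we obtain $\wh U\in\mathcal G$ with $\wh U^{-1}\wh H\wh U=\wh H_0$.

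Now $\wh U^{-1}\cdot Z^{(p)}$ is an eigenvector of $\wh H_0$ with eigenvalue $p$. The eigenvalues of $\wh H_0$ on homogeneous polynomials of degree $d$ lie in $d/3+\Gamma$. Hence $\wh U^{-1}\cdot Z^{(p)}$ is homogeneous of degree $3p$, so it equals its top degree part $Z_A^{(p)}$.
\end{proof}

In general $\wh U$ is not a Givental operator. We will correct it by a symmetry of $Z_A$.

\subsection{Quadratic symmetries of the topological theory}
For $m\geq-1$, let $\fs_m$ be the space of quadratic operators $\wh Q$ of degree $-2m$ such that
\be\label{sym}
\left(\wh Q-\hbar^{-1}[\wh P_1,\wh Q]\right)\cdot Z_A=0.
\ee
For degree reasons $[\wh P_1,\wh Q]=\p_{m+1}[a]$ for some $a\in A$. Such operators commute with each other, so the Jacobi identity gives $[\fs_k,\fs_m]\subset\fs_{k+m}$ whenever $k+m\geq-1$. By Lemma \ref{vir}, $\fs_m$ contains $\fv_m=\{\wh L_m^a:a\in A\}$.

\begin{proposition}\label{onto}
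For every $m\geq0$ the map $\ad\wh L_{-1}:\fs_{m+1}\to\fs_m$ is surjective.
\end{proposition}
\begin{proof}
By \eqref{com} the image contains $\fv_m$, so it suffices to work with $\bar\fs_m=\fs_m/\fv_m$. Also by \eqref{com}, every class in $\bar\fs_m$ has a representative with $[\wh P_1,\wh Q]=0$, and then $\wh Q\cdot Z_A=0$. Lemma \ref{shape} with $\mu=0$ shows that $\bar\fs_{-1}=0$, and that every class in $\bar\fs_0$ is represented by
\be\label{Q0}
\wh Q=\p[DT+c(T-wT')],
\ee
where $D$ is a derivation satisfying \eqref{Dc}.

{\em The case $m\geq1$.} The maps $e=\ad\wh L_{-1}$ and $f=\ad\wh L_1$ descend to the quotients. Since $[\wh L_1,\wh L_{-1}]=4\wh L_0$, we have $ef=fe+8m$ on $\bar\fs_m$. In particular, $ef=0$ on $\bar\fs_0$. If a polynomial $q(x)$ annihilates $ef$ on $\bar\fs_{m-1}$, then $fe\,q(fe)=f\,q(ef)\,e=0$ on $\bar\fs_m$. Thus $(x-8m)q(x-8m)$ annihilates $ef$ on $\bar\fs_m$. By induction, for $m\geq1$ the map $ef$ on $\bar\fs_m$ is annihilated by a polynomial with positive roots. It is therefore invertible, and $e$ maps onto $\bar\fs_m$.

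{\em The case $m=0$.} For $\wh Q$ as in \eqref{Q0}, consider the vector field of degree $-2$
\[
\wh X=\p\big[wDT+c\,(wT-\tfrac12w^2T')\big].
\]
It annihilates $T_0$, and from \eqref{Lm1} we find
\[
[\wh X,\wh L_{-1}]=\wh Q,\qquad[\wh P_1,\wh X]=\p[\tfrac12cw^2].
\]
It remains to show that $\wh X\in\fs_1$, that is, that $\wh X-[\wh P_1,\wh X]$ annihilates every $F_g^A$. We have
\[
\wh X(T^n)=wD(T^n)+c\big(nwT^n-\tfrac12w^2(T^n)'\big).
\]
Hence \eqref{F0} and \eqref{Dc} give
\[
\wh XF^A_{0,n}=\frac{(n-3)!}{n!}\left(-3+n-\frac{n-4}2\right)[w^{n-4}]\eps(cT^n)=\frac{(n-2)!}{2\,n!}[w^{n-4}]\eps(cT^n)=[\wh P_1,\wh X]F^A_{0,n+1}.
\]
Also $[\wh P_1,\wh X]F^A_{0,3}=0$. This settles genus zero.

For $g\geq1$ we may assume that $A$ is local. If $N=1$, then $D=0$, $c=0$, and there is nothing to prove. If $N\geq2$, we use $D(A)\subset\fm$. It shows that $\wh X-[\wh P_1,\wh X]$ sends $\rho$ to $t(c)(w\rho-\frac12w^2\rho')$. By Lemma \ref{rep} with $\varphi=-t(c)w^2/2$, this vector field annihilates $v$. By \eqref{F1} it annihilates all $F_g^A$ with $g\geq1$.
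\end{proof}

We also need the standard description \cite{Giv} of the operators \eqref{giv} as those commuting with the string operator.

\begin{lemma}\label{loop}
If $\wh Q$ is lowering and $[\wh Q,\wh L_{-1}]$ is a constant, then $e^{\wh Q}$ is a Givental operator.
\end{lemma}
\begin{proof}
For $j\geq0$ put $K_j[a]=\p_j[a]$ and $K_{-1-j}[a]=(-1)^j\eps(aT_j)$. Then $[K_j[a],\wh L_{-1}]=K_{j-1}[a]$ for all $j\in\mathbb Z$. The component of $\wh Q$ of degree $-2m$ has the form
\[
\wh Q_m=\sum_{k\geq0}\p_{k+m}[r^{(k)}T_k]+\frac12\sum_{i+j=m-1}\p_i[B_{ij}e_b]\p_j[e^b],\qquad B_{ij}^*=B_{ji}.
\]
Define $r^{(j)}$ for all $j\in\mathbb Z$ by $[K_j[a],\wh Q_m]=K_{j+m}[r^{(j)}a]$. This agrees with the above for $j\geq0$, and gives $r^{(-1-j)}=-(-1)^jB_{ij}$ for $i+j=m-1$. By the Jacobi identity, $r^{(j)}=r^{(j-1)}$ for all $j$. Denote the common value by $r_m$. Then $\wh Q_m$ is given by \eqref{giv}, and $B_{ij}^*=B_{ji}$ becomes $r_m^*=(-1)^{m+1}r_m$.
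\end{proof}

\subsection{Proof of Theorem \ref{MT}}
Let $Z$ be admissible.

(iii)$\Rightarrow$(ii). By Lemma \ref{trans}, $Z=\wh U\cdot Z_A$ with $\wh U\in\mathcal G$. We take $\wh W=\wh U\wh W_A\wh U^{-1}$.

(ii)$\Rightarrow$(i). The degree zero part of $[\wh P,\wh W]$ is $[\wh P_1,\wh W_A]=\frac13(\wh L_0+\wh E)$. Hence $\Lambda$ is the scalar $2/3$.

(i)$\Rightarrow$(iii). By Proposition \ref{U}, $Z=\wh U\cdot Z_A$. Comparing the dilaton equations for $Z$ and $Z_A$, we see that $\wh U^{-1}\wh P\wh U-\wh P_1$ annihilates $Z_A$. So does each of its homogeneous components $\p_k[a_k]$, because the $Z_A^{(p)}$ are homogeneous. By \eqref{F0} all $a_k$ vanish, that is, $\wh U^{-1}\wh P\wh U=\wh P_1$.

The string equation \eqref{str} now says that $\wh Y=\wh U^{-1}(\wh L_{-1}+\gamma)\wh U$ satisfies \eqref{sym}. Again by homogeneity,
\[
\wh Y\in\wh L_{-1}+\prod_{m\geq0}\fs_m.
\]
Let $\wh Y_m\in\fs_m$ be the top part of $\wh Y-\wh L_{-1}$. By Proposition \ref{onto} there is $\wh X\in\fs_{m+1}$ with $[\wh L_{-1},\wh X]=-\wh Y_m$. Then $e^{-\wh X}\wh Ye^{\wh X}\in\wh L_{-1}+\prod_{k>m}\fs_k$. Repeating this step, we find $\wh V\in\exp\big(\prod_{m\geq1}\fs_m\big)$ with $\wh V^{-1}\wh Y\wh V=\wh L_{-1}$.

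Write $\wh U\wh V=e^{\wh Q}$ with $\wh Q$ lowering. Then $e^{\ad\wh Q}\wh L_{-1}=\wh L_{-1}+\gamma$. Taking the logarithm of $e^{\ad\wh Q}$ gives $[\wh Q,\wh L_{-1}]=\gamma$. By Lemma \ref{loop}, $\wh R=\wh U\wh V$ is a Givental operator. Finally,
\[
Z=\wh R\,\wh V^{-1}\cdot Z_A,
\]
and $\wh V^{-1}\cdot Z_A$ is a translation of $Z_A$ by Lemma \ref{trans}. This is \eqref{GF}.

The last statement of the theorem follows from Lemma \ref{eig}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
The two equations are necessary, as shown at the beginning of this section. Conversely, the top degree part of $\wh W^p\cdot1/p!$ is $Z_A^{(p)}$. If the equations hold, then $\exp(\hbar\wh W)\cdot1$ is admissible and satisfies (ii). Hence it has the form \eqref{GF}, and so is the partition function of a unital CohFT.
\end{proof}

\section{Theories outside the Givental orbit}\label{S3}

Here we prove Theorem \ref{ST}. We write $\log Z_\Omega=\sum_g\hbar^{2g-2}F_g(\hbar T)$, and let $\wh N=\p[T]$ be the operator counting marked points. The symbol $[\mathrm{pt}]$ denotes a top degree class with integral $1$.

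\subsection{A theory with no cut-and-join operator}
Let $A$ be non-semi-simple. Choose a local summand of dimension at least $2$. Let $e$ be its unit and $t:A\to\CC$ its residue map, extended by zero to the other summands. Then $t$ is multiplicative and $t(\theta)=0$. With the forgetful map $\pi:\Mb_{3,n}\to\Mb_3$, put
\be
\Omega_{g,n}(a_1,\dots,a_n)=\omega_{g,n}(a_1,\dots,a_n)+\delta_{g,3}\,t(a_1\cdots a_n)\,\pi^*[\mathrm{pt}].
\ee
The class $\pi^*[\mathrm{pt}]$ vanishes on every boundary divisor except those with a rational tail. On these it restricts to the same class on the genus $3$ component, which is also the result of gluing the new term to $\omega_{0,n'}$. Gluing the new term to itself, to a second copy, or to $\omega_{h,n'}$ with $h>0$ produces a factor $t(\theta)=0$. The unit axiom follows from $t(\one)=1$. So $\Omega$ is a CohFT with flat unit.

We have $F_g=F_g^A+\delta_{g,3}G$, where $G$ depends only on the $t_k$. For $t_0=0$ the dimension constraint allows only insertions of $t_1$, and the dilaton equation gives $G=(1-t_1)^{-4}$.

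Suppose that $Z_\Omega$ has a cut-and-join operator. By Lemmas \ref{H} and \ref{shape},
\[
\hbar\p_\hbar Z_\Omega=\Big(\wh H'+\sum B^{\mu\nu}\p_\mu\p_\nu\Big)\cdot Z_\Omega,\qquad \wh H'=\sum_{i\leq j}\p_j[h_{ij}T_i],
\]
where $\mu,\nu$ label all the variables and the $B^{\mu\nu}$ are constants. The genus $3$ part of this equation is
\be\label{g3}
(4+\wh N-\wh H')F_3=\sum B^{\mu\nu}\Big(\p_\mu\p_\nu F_2+\sum_{g_1+g_2=3}\p_\mu F_{g_1}\,\p_\nu F_{g_2}\Big).
\ee
Restrict it to the line $T_1=xe$, $T_k=0$ for $k\neq1$. The first derivatives of $F_0$ vanish there, because each monomial of $F_0$ has at least three factors $T_0$. By \eqref{F1}, the first derivatives of $F_1$ are linear combinations of $1$ and $(1-x)^{-1}$. The series $F_2^A$ and $F_3^A$ do not depend on the variables of the chosen summand. Their derivatives of order at most two are therefore constant on the line, and only finitely many are non-zero.

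So, for some constant $h$, equation \eqref{g3} says that
\[
\left(4+(1-h)x\frac{d}{dx}\right)(1-x)^{-4}=\frac{4(1-hx)}{(1-x)^5}
\]
has at most a simple pole at $x=1$. This is false for every $h$. Together with Theorem \ref{known}, this proves part (a).

\subsection{A resonant cut-and-join operator}
Let $A$ have the basis $\one,\xi_j,\zeta_j,\sigma$, $j=1,2,3$. The non-zero products of basis vectors other than $\one$ are
\[
\xi_1^2=2\zeta_2,\qquad\xi_1\xi_2=2\zeta_1,\qquad\xi_j\zeta_j=\sigma.
\]
Denote the corresponding coordinates by $t,x_j,y_j,s$ and put $\eps=s$. This is a local Frobenius algebra with $\theta=8\sigma$ and $\frac16\eps(a^3)=\frac12t^2s+t\,x\cdot y+x_1^2x_2$.

For a four-element subset $I\subset\{1,\dots,n\}$, let $\pi_I:\Mb_{0,n}\to\Mb_{0,4}$ forget the other points. Let $f(a_I)$ be the fourth derivative of $x_1^2x_3^2$ along the vectors $a_i$, $i\in I$. Put $\Omega=\omega+\beta$, where $\beta$ vanishes in positive genus and
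\be
\beta_{0,n}(a_1,\dots,a_n)=\sum_{|I|=4}f(a_I)\prod_{i\notin I}t(a_i)\;\pi_I^*[\mathrm{pt}].
\ee

\begin{lemma}
$\Omega$ is a CohFT with flat unit, and it does not satisfy the Givental formula.
\end{lemma}
\begin{proof}
The unit axiom follows from $t(\one)=1$ and $x_j(\one)=0$. The class $\beta$ vanishes if one of its arguments lies in the ideal spanned by the $\zeta_j$ and $\sigma$. This ideal contains $\theta$ and one factor of each term of $e_b\otimes e^b$. So gluing $\beta$ to itself, to a second copy, or to $\omega_{h,n'}$ with $h>0$ gives zero.

It remains to consider the divisor in $\Mb_{0,n}$ given by a partition $S\sqcup S'$ of the marked points. The restriction of $\pi_I^*[\mathrm{pt}]$ is zero if $|I\cap S|=2$. If $|I\cap S|\geq3$, it is the analogous class on the component carrying $S$, with the node replacing the point of $I\cap S'$ if there is one. Since $t$ is multiplicative and $x_j(aa')=x_j(a)t(a')+t(a)x_j(a')$, these terms add up to $\beta(a_S,\prod_{i\in S'}a_i)$. The terms with $|I\cap S'|\geq3$ are treated in the same way. This is the gluing axiom.

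Suppose that \eqref{GF} holds. The terms of type $\hbar^2T_0^4$ in $\log Z$ have degree two less than the top degree. They therefore come only from the first order action of $\wh r_1$ and of the term $\hbar^{-1}\p_2[b_2]$ of the translation. By \eqref{F0}, at $T_0=a$ they equal
\[
\tfrac16\eps(a^3\,r_1a)-\tfrac18\eps\big(a^2\,r_1(a^2)\big)+\tfrac1{24}\eps(b_2a^4).
\]
For $a=\sum x_j\xi_j$ the powers $a^2,a^3,a^4$ do not depend on $x_3$. So this expression is at most linear in $x_3$, whereas for $\Omega$ it must equal $x_1^2x_3^2$.
\end{proof}

Write $T(w)=t(w)\one+\sum_j\big(x_j(w)\xi_j+y_j(w)\zeta_j\big)+s(w)\sigma$ and use the notation \eqref{uv}. By \eqref{F1}, $F_1=-\frac13\log v$ and $F_g=0$ for $g\geq2$. We claim that
\be\label{Fex}
F_0=\int_0^u(x\cdot y-\rho s)\,dw+\Phi_3+\Phi_4,\qquad\Phi_3=\frac{x_1(u)^2x_2(u)}v,\quad\Phi_4=\frac{x_1(u)^2x_3(u)^2}{v^2}.
\ee
For $\varphi\in\CC[w]$, consider the vector field
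\be\label{Xphi}
\rho\mapsto\varphi\rho'-\varphi'\rho,\qquad x\mapsto\varphi x',\qquad y\mapsto(\varphi y)',\qquad s\mapsto\varphi s'+2\varphi's.
\ee
By Lemma \ref{rep} it sends $u$ to $-\varphi(u)$ and annihilates $v$ and $x(u)$. It sends the integrand of \eqref{Fex} to $\big(\varphi\,(x\cdot y-\rho s)\big)'$. Hence it sends the right hand side of \eqref{Fex} to $-\frac12\varphi(0)\eps(T_0^2)$.

For $\varphi=1$ this is the string equation, which determines a series from its restriction to $t_0=0$. At $t_0=0$, the dimension constraint shows that a non-zero genus zero correlator of $\Omega$ has three or four insertions of $x(0)$, and that all other insertions are $t_1$. The dilaton equation then gives $F_0=\Phi_3+\Phi_4$ with $u=0$ and $v=1-t_1$. This proves \eqref{Fex}.

\begin{proposition}
The partition function $Z_\Omega$ has a cut-and-join operator.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the space of pairs $(C_3+\wh BF_0,\;C_1+\wh BF_1)$, where $C_3$ is a cubic form, $C_1$ is a linear form, and $\wh B$ is a vector field whose coefficients are quadratic forms. It suffices to show that $\big((\wh N-2)F_0,\wh NF_1\big)\in\mathcal C$, because this means $\p_\hbar Z_\Omega=(C_3+C_1+\wh B)\cdot Z_\Omega$.

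Put $\wh Y=\p[t\one-s\sigma]$ and $\Xi=x_2\xi_2+x_3\xi_3-y_2\zeta_2-y_3\zeta_3$. From \eqref{Fex}, for any scalar series $\varphi$,
\be\label{dec}
(\wh N-2)F_0=\wh YF_0+\Phi_3+2\Phi_4,\qquad\wh NF_1=\wh YF_1,\qquad\p[\varphi\Xi]F_0=\varphi(u)(\Phi_3+2\Phi_4).
\ee

First we show that $(\wh YF_0,\wh YF_1)\in\mathcal C$. Call a partial derivative $\p$ {\em reducible} if there is a linear vector field $\wh M$ such that $(\p-\wh M)F_0$ is a quadratic form and $(\p-\wh M)F_1$ is a constant. All the derivatives occurring in $\wh Y$ are reducible:
\begin{itemize}
\item For $\p/\p t_k$ with $k\neq1$, use \eqref{Xphi} with $\varphi=w^k$. Its constant part is $(k-1)k!\,\p/\p t_k$.
\item For $\p/\p t_1$, the dilaton equation and \eqref{dec} allow us to take $\wh M=\wh Y+\p[\Xi]$.
\item For $\p/\p s_k$, use $\p[(\varphi'\rho+2\varphi\rho')\sigma]$ with $\varphi=w^k$. Its constant part is $(k+2)k!\,\p/\p s_k$. It annihilates $F_1$ and sends $F_0$ to $-\int_0^u(\varphi\rho^2)'dw=\varphi(0)t_0^2$.
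\end{itemize}
Now multiply these relations by $t_k$ and $-s_k$ respectively and sum over $k$. In each case $\wh M$ has degree $2-2k$, and the quadratic form and the constant vanish for $k\geq2$. So the sum is a well-defined operator, and $(\wh YF_0,\wh YF_1)\in\mathcal C$.

It remains to show that $(\Phi_3+2\Phi_4,0)\in\mathcal C$. We have $1=t'(u)+v$, and \eqref{Fex} gives
\begin{align*}
t'(u)(\Phi_3+2\Phi_4)&=\p[t'\Xi]F_0,\\
v\Phi_3&=x_1(0)^2x_2(0)+\p[(2x_1'x_2+x_1x_2')\zeta_1]F_0,\\
v\Phi_4&=\p[x_3^2\xi_2-x_3y_2\zeta_3]F_0.
\end{align*}
The three vector fields on the right have quadratic coefficients and annihilate $F_1$.
\end{proof}

This proves part (b) of Theorem \ref{ST}. By Theorem \ref{MT}, every cut-and-join operator of this theory is resonant.

\end{document}
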